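# Choiceless Computation: Polynomial Space Is Stronger Than Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§1 The two logics and the results**

[We recall choiceless polynomial time and choiceless polynomial space. Ferrarotti and Schewe asked whether they differ. We prove, with no complexity assumption, that they do: some class in PTIME is decidable in choiceless polynomial space without counting, but not in choiceless polynomial time even with counting.]

**§2 The general criterion for equal outputs**

[We attach structures to linear systems and bound the supports of the objects in a run. We then give a condition under which the run lifts to a structure with another right-hand side. The condition involves only the supports that occur in this run.]

**§3 The example, and its solution in polynomial space**

[A superpolynomial binary tree of parity constraints is folded into a small system by restricting polynomials to hyperplanes. A depth-first search of the tree recognizes the resulting structure.]

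**§4 The example needs superpolynomial time**

[A short run misses some leaf of the tree. From such a leaf we construct the data required in §2.]

**§5 Closing comments**

[A change of weights shows that choiceless polynomial space with counting does not contain PTIME.]

## §1 The two logics and the results

Choiceless polynomial time, CPT, was introduced by Blass, Gurevich and Shelah [BGS]. Its programs build hereditarily finite sets over the input structure, in parallel, and never choose an arbitrary element. We write CPT+C for the version with counting. Ferrarotti and Schewe [FS] defined choiceless polynomial space, CPS, in which each state is polynomially bounded but the run may be long. They left open whether CPS is stronger than CPT, and whether CPS+C captures PSPACE [FS, §5].

For fixed-point logics the first question is as hard as its classical counterpart. By the theorem of Abiteboul and Vianu [AV], partial fixed points are stronger than inflationary ones if and only if PTIME ≠ PSPACE, and the same holds with counting [Ot]. On ordered structures, CPT ≠ CPS is also equivalent to PTIME ≠ PSPACE. On arbitrary structures we shall prove it outright.

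Lower bounds for choiceless computation appear in [BGS], [Sh], [DRR] and [Ro]. Recently CPT+C was shown not to capture PTIME [OAI], and this has been extended to symmetric choice and rank operators [WSC]. The standard method uses the resource bound to limit the size of orbits. But a bound on space limits orbits equally well, which is how [FS] obtain their lower bound for CPS. To separate time from space we must also use that a short run meets only *few* orbits.

We now give the definitions, following [BGS] and [FS].

**1.1 Definition.** 1) The elements of a finite input structure $M$ are *atoms*. The *objects* are the atoms and the hereditarily finite sets over them. The truth values are $0=\emptyset$ and $1=\{\emptyset\}$.

2) *Terms* are built from variables using:

- equality, the Boolean operations and the input relations;
- $\in$, $\emptyset$, Atoms, $\bigcup$, Pair and TheUnique (the member of a singleton);
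- finitely many *dynamic* function symbols;
- comprehension $\{e_0(v):v\in e_1:e_2(v)\}$, where $e_2$ is a guard.

*With counting* we also allow Card, which returns a von Neumann ordinal. An operation applied to unsuitable arguments returns $\emptyset$.

3) *Rules* are built from Skip and updates $f(e_1,\dots,e_j):=e_0$ by conditionals and by parallel execution for all $v\in e$. A *program* is a rule without free variables.

4) A *state* interprets the dynamic symbols, all of which are initially constantly $\emptyset$. A step performs all the updates generated by the program, unless two of them clash, in which case nothing changes. The run halts when the dynamic constant Halt is $1$. Its result is then the value of Output.

5) For a dynamic $f$ let $\Gamma_f=\{(\bar x,y):f(\bar x)=y\ne\emptyset\}$. The *active* objects of a state form the least transitive set containing the atoms, $0$, $1$ and all entries of tuples in the $\Gamma_f$. The *time* of a halting run is its number of states. Its *space* is the largest number of objects active in one state.

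6) A class of structures is in CPS if some program without counting decides it, on all inputs, in space polynomial in $|M|$. It is in CPT if the time is polynomial too. Allowing counting gives CPS+C and CPT+C.

Logarithms are to base 2.

**1.2 Main Theorem.** *There are structures $A_n,B_n$ (for $n\ge n_0$) of a common size $N_n\to\infty$, with two binary relations and one ternary relation, such that the class $K$ of structures isomorphic to some $A_n$ satisfies:*

*(a) $K\in\mathrm{PTIME}$, and no $B_n$ belongs to $K$;*

*(b) $K\in\mathrm{CPS}$;*

*(c) for every program $\Pi$ with counting there is $\gamma>0$ such that, for all large $n$, if $\Pi$ halts on $A_n$ with*
$$\text{time}\cdot\text{space}\le 2^{\gamma(\log N_n)^{16/15}},$$
*then $\Pi$ halts on $B_n$ with the same output.*

*Hence $\mathrm{CPT}\subsetneq\mathrm{CPS}$ and $\mathrm{CPT{+}C}\subsetneq\mathrm{CPS{+}C}$.*

In [BGS] and [FS] the logics are three-valued and separate pairs of classes. The theorem covers that reading too, using the pair formed by the copies of the $A_n$ and the copies of the $B_n$. The second question of [FS] is answered in 5.1.

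**1.3 Discussion.** The proofs are self-contained, but they use the following ideas from earlier work.

1) Parity gadgets are due to Cai, Fürer and Immerman [CFI]. Enlarging them so that commutators force small supports is due to [OAI], the closest earlier paper. Our 2.2 and 2.4 adapt that device from grids over $\mathbb F_3$ to general systems over $\mathbb F_2$.

2) The lifting of partial maps to supported sets in 2.6 and 2.7 is a variant of the liftings of [Sh, §2], and of the forms and molecules of [BGS] and [DRR].

3) Folding a large parity system onto a small one is the method of [GLNS] and [dR+] for Weisfeiler–Leman iterations and for resolution. They fold periodically. We fold by hyperplane restrictions, familiar from low-degree testing [RS].

4) Fact 4.2(1) is the coboundary expansion of the simplex [MW], [Gr]. The use of successive small fillings to detect a degree follows [Gr].

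A *call* in a state $\Sigma$ is a subterm or subrule of the program, together with values $\bar x$ for the variables bound above it. Here each variable ranges over the value of its range term, and guards are ignored. Let $X_\Sigma$ be the least transitive set containing the active objects and the values of all calls of terms.

**1.4 Fact.** *For every program there is $c\ge1$ such that, if a state $\Sigma$ of the run on $M$ has $m$ active objects, then $|X_\Sigma|\le m^c$. Both $\Sigma$ and $X_\Sigma$ are invariant under $\mathrm{Aut}(M)$.*

*Proof.* Suppose the values of the free variables of a term or rule have transitive closures of size at most $m'$, where $m'\ge m$. By induction on the syntax, the number of calls below it and the transitive closures of their values have size polynomial in $m'$. Invariance holds because every operation commutes with automorphisms. $\square$

## §2 The general criterion for equal outputs

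**2.1 Discussion.** Let $A$ encode a homogeneous linear system and let $B$ encode the same system with another right-hand side. Each object met in a run on $A$ will be moved by only a few basic symmetries, which form its support. We shall map the object to an object over $B$ by means of a *frame* on its support. Frames need to exist only on unions of boundedly many supports met in the run. In our example they cannot exist on all sets of that size, since a program with small space does tell $A$ from $B$.

We identify a vector over $\mathbb F_2$ with its set of nonzero coordinates.

**2.2 Definition.** 1) A *system* consists of:

- a finite set Var of *variables*;
- a finite indexed family of *equations*, each a nonempty set $E\subseteq\mathrm{Var}$;
- a finite set $T$ of *flips*, each with a positive integer weight $\mu(\tau)$;
- a linear map $\partial:\mathbb F_2^{\mathrm{Var}}\to\mathbb F_2^T$ with $\partial v\ne0$ for every variable and $\partial E=0$ for every equation.

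Put $\mu(S)=\sum_{\tau\in S}\mu(\tau)$. Let $\sigma(v)\subseteq T$ be the set $\partial v$, and let $\sigma(E)=\bigcup_{v\in E}\sigma(v)$. Over each flip $\tau$ take $\mu(\tau)$ distinct *switches*. Let $I$ be the set of all switches, and let $I(v)$, $I(E)$ consist of those over $\sigma(v)$, $\sigma(E)$.

2) Given a right-hand side $b=(b_E)_E$ over $\mathbb F_2$, the structure $A(b)$ has these *colour classes*:

- for each $\iota\in I$, the two classes $\{(U,\iota,0),(U,\iota,1)\}$ and $\{(W,\iota,0),(W,\iota,1)\}$;
- for each variable, $Y_v=\{(v,a,\xi):a\in\mathbb F_2^{I(v)},\ \xi\in\mathbb F_2\}$;
- for each equation, $Y_E=\{(E,a,\bar\xi):a\in\mathbb F_2^{I(E)},\ \bar\xi\in\mathbb F_2^E,\ \sum_{v\in E}\xi_v=b_E\}$;
- a prescribed number of singleton classes, called *padding*.

A total preorder $\preceq$ has these classes, in an order independent of $b$. The binary relation $R_2$ consists of the pairs
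$$\big((v,a,\xi),(U,\iota,a_\iota)\big)\ \ (\iota\in I(v)),\qquad \big((E,a,\bar\xi),(v,a{\restriction}I(v),\xi_v)\big)\ \ (v\in E).$$
The ternary relation $R_3$ consists of the triples
$$\big((v,a,\xi),\,(W,\iota,c),\,(v,a+1_\iota,\xi+c)\big)\qquad(\iota\in I(v),\ c\in\mathbb F_2),$$
where $1_\iota$ is the unit vector. We write $A=A(0)$.

3) For $\alpha,\beta\in\mathbb F_2^I$ and $\zeta\in\mathbb F_2^{\mathrm{Var}}$, the map $\pi(\alpha,\beta,\zeta)$ fixes the padding and sends
$$(U,\iota,c)\mapsto(U,\iota,c+\alpha_\iota),\qquad (W,\iota,c)\mapsto(W,\iota,c+\beta_\iota),$$
$$(v,a,\xi)\mapsto\Big(v,\ a+\alpha{\restriction}I(v),\ \xi+\zeta_v+\sum_{\iota\in I(v)}\beta_\iota a_\iota\Big).$$
On $Y_E$ it changes $a$ and each $\xi_v$ by the same formulas.

4) A set $C$ of colours is *closed* if with each equation it contains its variables, and with each variable $v$ it contains both colours of every $\iota\in I(v)$. We write cl for closure and $A(b)|C$ for the induced substructure. The elements $(U,\iota,0)$, $(W,\iota,0)$ and $(v,0,0)$ are called *branching*.

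All maps between such structures are understood to preserve colours.

**2.3 Fact.** *Let $C$ be closed.*

*1) The map $\pi(\alpha,\beta,\zeta)$ is an isomorphism from $A(b)$ onto $A(b')$, where $b'_E=b_E+\sum_{v\in E}\zeta_v$.*

*2) $A(b)|C$ has an enumeration with the following property. A partial isomorphism into any $A(b')$, defined on an initial segment, has at most two extensions to the next element if that element is branching, and at most one otherwise.*

*3) Every isomorphism $A(b)|C\to A(b')|C$ is the restriction of some $\pi(\alpha,\beta,\zeta)$ with $\sum_{v\in E}\zeta_v=b_E+b'_E$ for all $E\in C$. In particular, $A(b)\cong A$ if and only if the equations $\sum_{v\in E}\zeta_v=b_E$ have a solution.*

*Proof.* 1) Since $\partial E=0$, each switch lies in $I(v)$ for an even number of $v\in E$. So the terms involving $\beta$ cancel in $\sum_{v\in E}\xi_v$. Preservation of the relations follows by substitution.

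2) List the padding and the two-element classes first. In each $Y_v$ begin with $(v,0,0)$, whose image has its $a$-part determined by $R_2$. As $I(v)\neq\emptyset$, the rest of $Y_v$ can be listed so that each element completes an $R_3$-triple whose first two entries came earlier. Its image is then determined. List the classes $Y_E$ last, where images are determined by $R_2$.

3) Choose $\alpha,\beta,\zeta$ to match the given isomorphism on the branching elements. As in 2), the two maps then agree on each $Y_v$, and hence on each $Y_E$. $\square$

Let $\Omega=\mathbb F_2^T$. An element $\omega\in\Omega$ acts on $A$ as the automorphism $\pi(0,0,\zeta)$ with $\zeta_v=\langle\omega,\partial v\rangle$, and so it acts on all objects over $A$. The *support* of an object $x$ is
$$S(x)=\{\tau\in T:1_\tau\text{ moves }x\}.$$
Since $\Omega$ is abelian, supports are constant on $\Omega$-orbits. The elements of $Y_v$ and $Y_E$ have supports $\sigma(v)$ and $\sigma(E)$. For a tuple, $S(\bar x)$ is the union of the supports of its entries.

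**2.4 Claim.** *If the $\mathrm{Aut}(A)$-orbit of $x$ has at most $2^L$ elements, then $\mu(S(x))\le4L$.*

*Proof.* Let $H\le\Omega$ be the stabilizer of $x$. For $\tau\in S(x)$, a uniformly random $\lambda\in H^\perp$ has $\lambda_\tau=1$ with probability $1/2$. So for some $\lambda\in H^\perp$, the set $J$ of switches over $\{\tau:\lambda_\tau=1\}$ has at least $\mu(S(x))/2$ elements.

Let $H_1$ consist of the $\alpha\in\mathbb F_2^J$ for which $\pi(\alpha,0,0)$ fixes $x$, and $H_2$ of the $\beta\in\mathbb F_2^J$ for which $\pi(0,\beta,0)$ fixes $x$. Both are subspaces of codimension at most $L$. The commutator of $\pi(\alpha,0,0)$ and $\pi(0,\beta,0)$ is the action of the $\omega$ given by $\omega_\tau=\sum_{\iota\text{ over }\tau}\alpha_\iota\beta_\iota$. For $\alpha\in H_1$ and $\beta\in H_2$ we have $\omega\in H$, so $\langle\alpha,\beta\rangle=\langle\lambda,\omega\rangle=0$. Thus $2(|J|-L)\le|J|$, that is, $|J|\le2L$. $\square$

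Let $\Phi$ be the image of $\partial$, and for $S\subseteq T$ let $\Phi_S=\Phi\cap\mathbb F_2^S$. We have $\Phi_S^\perp=\Phi^\perp+\mathbb F_2^{T\setminus S}$, and $\Phi^\perp$ acts trivially. Hence:

$(\dagger)$ if $\omega\in\Omega$ is orthogonal to $\Phi_{S(x)}$, then $\omega x=x$.

**2.5 The Main Definition.** Let $X$ be a transitive $\Omega$-invariant set of objects over $A$ containing the atoms, $0$ and $1$. Call $S\subseteq T$ *$j$-small* if it lies in a union of $j$ supports of members of $X$.

For $r\ge3$, an *$r$-twist of $X$ towards $b$* consists of constants $\kappa_v\in\mathbb F_2$ and, for every $r$-small $S$, a set $\mathrm{Fr}(S)$ of functions $\Phi_S\to\mathbb F_2$, called *frames on $S$*, such that:

(A) $\mathrm{Fr}(S)$ is a coset of the space of linear functionals on $\Phi_S$;

(B) for $S'\subseteq S$, every frame on $S$ restricts to a frame on $S'$;

(C) $\sum_{v\in E}(\varphi(\partial v)+\kappa_v)=b_E$ for every equation $E$ and every $\varphi\in\mathrm{Fr}(\sigma(E))$.

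We write $\varphi+\omega$ for $\varphi+\langle\omega,\cdot\rangle$. By (A), any two frames on $S$ differ by some $\omega\in\Omega$. By (A) and (B), a frame extends to every larger $r$-small set. A frame on $S$ *covers* $x$ if $S(x)\subseteq S$.

**2.6 Definition.** Fix such a twist. For $x\in X$ and a frame $\varphi$ covering $x$ we define an object $\varphi*x$ over $A(b)$. It depends only on the restriction of $\varphi$ to $S(x)$, so assume $\varphi\in\mathrm{Fr}(S(x))$.

(a) If $x$ is an atom, $\varphi*x=\pi(0,0,\zeta)(x)$, where $\zeta_v=\varphi(\partial v)+\kappa_v$ whenever $\sigma(v)\subseteq S(x)$. The other $\zeta_v$ do not matter. By (C), this is an element of $A(b)$.

(b) If $x$ is a set,
$$\varphi*x=\{\psi*y:\ y\in x,\ \psi\in\mathrm{Fr}(S(x,y))\text{ extends }\varphi\}.$$

Let $X^*$ be the set of all the $\varphi*x$. It is transitive. For $R\subseteq X^j$ with $j\le r$, let $R^*=\{\varphi*\bar x:\bar x\in R,\ \varphi\text{ covers }\bar x\}$.

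**2.7 Claim.** *1) $(\varphi+\omega)*x=\varphi*(\omega x)$.*

*2) Let $\varphi$ be a frame on an $(r-1)$-small $S$. For each $\Omega$-orbit $O\subseteq X$, choose an extension $\varphi_O$ of $\varphi$ to the union of $S$ and the support of the members of $O$. Put $h(y)=\varphi_O*y$ for $y\in O$. Then $h[X]=X^*$. If $\varphi$ covers $x$, then $h(x)=\varphi*x$, and if $x$ is also a set, then $\varphi*x=\{h(y):y\in x\}$.*

*3) If $\varphi*x=\psi*y$, then $y\in\Omega x$. If also $\varphi=\psi$, then $x=y$. So each map $h$ as in 2) is a bijection.*

*4) If $\varphi$ covers $x$ and $y$, then $y\in x\Leftrightarrow\varphi*y\in\varphi*x$. The map $x\mapsto\varphi*x$ preserves cardinalities and fixes pure sets.*

*5) If $R\subseteq X^j$ is $\Omega$-invariant, $j\le r$, and $\varphi$ covers $\bar x$, then $\bar x\in R\Leftrightarrow\varphi*\bar x\in R^*$.*

*Proof.* 1) For atoms this is the definition. For sets use induction on rank, noting that $\psi$ extends $\varphi$ exactly when $\psi+\omega$ extends $\varphi+\omega$.

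2) Let $y\in O$. Any frame $\psi$ on $S(y)$ is a restriction of some $\varphi_O+\omega$, so $\psi*y=h(\omega y)$ by 1). Thus $h[X]=X^*$. The equality $h(x)=\varphi*x$ and the inclusion $\{h(y):y\in x\}\subseteq\varphi*x$ are immediate.

For the other inclusion let $y\in x\cap O$, and let $\psi\in\mathrm{Fr}(S(x,y))$ agree with $\varphi$ on $\Phi_{S(x)}$. Write $\psi$ as a restriction of $\varphi_O+\omega$. Then $\omega$ is orthogonal to $\Phi_{S(x)}$, so $\omega x=x$ by $(\dagger)$. Hence $\omega y\in x$, and $\psi*y=h(\omega y)$.

3) We use induction on the larger of the two ranks. First let $\varphi=\psi$. We may restrict $\varphi$ to $S(x,y)$. Atoms go injectively to atoms, and sets go to sets. If $x,y$ are sets, then $h[x]=h[y]$ by 2). By induction $h$ is injective on objects of lower rank, so $x=y$.

In general take a frame $\chi$ on $S(x,y)$. By 1), $\varphi*x=\chi*(\omega x)$ and $\psi*y=\chi*(\omega'y)$ for some $\omega,\omega'$. The first case gives $\omega x=\omega'y$.

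4) Restrict $\varphi$ to $S(x,y)$ and apply 2) and 3). For pure sets use induction on rank.

5) Suppose $\varphi*\bar x=\psi*\bar y$ with $\bar y\in R$. By 3), $S(\bar x)=S(\bar y)$, and on this set $\psi=\varphi+\omega$ for some $\omega$. By 1) and 3), $\bar x=\omega\bar y\in R$. The converse is the definition of $R^*$. $\square$

**2.8 Main Conclusion.** *For every program $\Pi$ with counting there is $r\ge 3$ for which the following holds. Assume*

*(a) $\Pi$ halts on $A$, and $X$ is the union of the sets $X_\Sigma$ over the states of this run;*

*(b) $X$ has an $r$-twist towards $b$.*

*Then $\Pi$ halts on $A(b)$, at the same step and with the same output.*

*Proof.* Let $r$ be the number of variable bindings in $\Pi$, plus the largest arity of a dynamic symbol, plus 3. All sets of flips used below are then $r$-small.

We show by induction along the run that if a state on $A$ has graphs $\Gamma_f$, then the corresponding state on $A(b)$ has graphs $\Gamma_f^*$. This suffices, since Halt and Output are constants and $0,1$ are fixed. Initially all graphs are empty. Assume the statement for some state. Write val and val$'$ for evaluation in the two corresponding states.

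We shall often use this consequence of 2.7(2): given a frame $\varphi$ on an $(r-1)$-small $S$, every member of $X^*$ is $\chi*y$ for some $y\in X$ and some extension $\chi$ of $\varphi$ to $S\cup S(y)$.

$(*)_1$ *For a call $(e,\bar x)$ of a term and $\varphi\in\mathrm{Fr}(S(\bar x))$, we have $\mathrm{val}'(e,\varphi*\bar x)=\varphi*\mathrm{val}(e,\bar x)$.*

The right side is defined, since invariance of the state gives $S(\mathrm{val}(e,\bar x))\subseteq S(\bar x)$. We use induction on $e$.

Variables, equality, Boolean operations, $\in$, $\emptyset$, Pair, TheUnique and Card are handled by 2.7(2)–(4). For Atoms, $h$ maps each colour class injectively into a class of the same size, hence onto it. The input relations are preserved in both directions, because on covered atoms $\varphi*{}$ is a restriction of one map $\pi(0,0,\zeta)$.

Consider a dynamic $f$ with arguments $\bar y$. If $f(\bar y)\ne\emptyset$, use the definition of $\Gamma_f^*$. If $f(\bar y)=\emptyset$, then by 2.7(5) no tuple $(\varphi*\bar y,\chi*z)$ with $\chi$ extending $\varphi$ is in $\Gamma_f^*$. So the value at $\varphi*\bar y$ is $\emptyset$.

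For a union, both $\bigcup(\varphi*y)$ and $\varphi*\bigcup y$ are subsets of $X^*$. Let $\chi$ extend $\varphi$ and cover $z$. Extending $\chi$ once more and using 2.7(4), we see that $\chi*z$ belongs to a member of $\varphi*y$ exactly when $z$ belongs to a member of $y$. So the two sets are equal.

Finally let $e=\{e_0:v\in e_1:e_2\}$, with values $z$ and $z'$ on the two sides. A member of $z'$ is $\mathrm{val}'(e_0,\chi*(\bar x,y))$, where $y\in\mathrm{val}(e_1,\bar x)$, the frame $\chi$ extends $\varphi$ to $S(\bar x,y)$, and the guard holds. By induction the guard holds at $(\bar x,y)$, and this member is $\chi*z_0$ for some $z_0\in z$. So it lies in $\varphi*z$.

Conversely, a member of $\varphi*z$ is $\psi*z_0$, where $z_0\in z$ and $\psi$ extends $\varphi$ to $S(\bar x,z_0)$. Choose a value $y$ of $v$ that produces $z_0$. Then $S(z_0)\subseteq S(\bar x,y)$, so $\psi$ extends to $S(\bar x,y)$. Induction gives $\psi*z_0\in z'$. This proves $(*)_1$.

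Regard an update of $f$ as a tuple $\bar y$, consisting of the arguments and the new value.

$(*)_2$ *For a call of a rule at $\bar x$ and $\varphi\in\mathrm{Fr}(S(\bar x))$, the updates of $f$ generated at $\varphi*\bar x$ are exactly the $\chi*\bar y$, where $\bar y$ is an update of $f$ generated at $\bar x$ and $\chi$ extends $\varphi$ to $S(\bar x,\bar y)$.*

Use induction on the rule. Updates and conditionals follow from $(*)_1$. In a parallel rule, the bound variable ranges on the second side over all $\psi*z$, where $z$ is in the original range and $\psi$ extends $\varphi$ to $S(\bar x,z)$. By induction we get the $\chi*\bar y$ with $\bar y$ generated at $(\bar x,z)$ and $\chi$ extending $\varphi$ to $S(\bar x,z,\bar y)$. Since frames restrict and extend, this is the stated set.

So if $U_f$ is the set of all updates of $f$ on $A$, the corresponding set on $A(b)$ is $U_f^*$. The existence of a clash, and the next graphs, are defined from the $\Gamma_f$, the $U_f$ and $\emptyset$ by first-order formulas with fewer than $r$ variables. By 2.7(2),(3),(5) and induction on formulas, such a formula holds of $\bar x$ in $X$ exactly when it holds of $\varphi*\bar x$ in $X^*$ with the starred relations. Hence the next states correspond. $\square$

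## §3 The example, and its solution in polynomial space

From now on $n$ is large, and
$$k=2^n,\qquad q=k^5,\qquad d=k^4.$$

**3.1 Definition.** 1) Let $V$ be the space of homogeneous polynomials of degree $d$ in $\mathbb F_q[X_0,\dots,X_4]$. Fix a basis $w_1,\dots,w_D$ of $V$ over $\mathbb F_2$. Thus
$$D=5n\binom{d+4}{4}\ge \frac{5n}{24}\,k^{16}.$$

2) For $g\in\mathbb F_q$ let $\ell_g=X_0+gX_1+\dots+g^4X_4$. For a tuple $\bar g$ of length at most 4, let $V_{\bar g}$ be the image of $V$ modulo the ideal generated by the $\ell_g$ with $g$ in $\bar g$. Tuples may have repetitions. We write $s|\bar g$ for the image in $V_{\bar g}$ of an element $s$ of $V$, or of $V_{\bar g'}$ for a subtuple $\bar g'$.

3) For $0\le j\le3$, let $\mathcal C^j$ be the $\mathbb F_2$-space whose basis consists of the *cells*
$$[i,\bar g,s],\qquad 0\le i\le D,\quad \bar g\in\mathbb F_q^{\,j+1},\quad s\in V_{\bar g}.$$

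4) Define $\delta:\mathcal C^j\to\mathcal C^{j+1}$ by $\delta[i,\bar g,s]=\sum[i,\bar g',s|\bar g']$. The sum is over the $(j+2)q$ ways of inserting one entry into $\bar g$, and $\bar g'$ is the resulting tuple. Define $P:\mathcal C^j\to\mathcal C^j$ by
$$P[i,\bar g,s]=[i,\bar g,s]+[i-1,\bar g,s]+[i-1,\bar g,s+(w_i|\bar g)],$$
omitting the last two terms when $i=0$.

5) A *node* is a pair $p=(i,t)$ with $0\le i\le D$ and $t\in V$. If $i>0$, its *children* are $(i-1,t)$ and $(i-1,t+w_i)$. Put
$$\nu_p=\sum_{g\in\mathbb F_q}[i,g,t|g]\in\mathcal C^0.$$

Two insertions can be made in either order, so $\delta\delta=0$. Directly from the definitions,
$$\delta P=P\delta,\qquad \delta\nu_p=0,\qquad P\nu_p=\nu_p+\sum_{p'\text{ child of }p}\nu_{p'}.$$

**3.2 Fact.** *If $\bar g$ has length at most 3 (possibly 0) and $0\ne s\in V_{\bar g}$, then $s|(\bar g,g)=0$ for at most $d=q/k$ values of $g$.*

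*Proof.* Any five of the $\ell_g$ are linearly independent. So the quotient by the forms indexed by $\bar g$ is a polynomial ring, in which the remaining $\ell_g$ are nonzero and pairwise non-proportional. At most $d$ of them divide $s$. If $g$ already occurs in $\bar g$, then $s|(\bar g,g)=s\neq0$. $\square$

**3.3 Definition.** The variables of our system are the cells of $\mathcal C^0\oplus\mathcal C^1$. The flips are the cells of $\mathcal C^1\oplus\mathcal C^2$, with weight $q$ in the first summand and weight $1$ in the second. Put
$$\partial(y_0,y_1)=(\delta y_0+Py_1,\ \delta y_1).$$
There is an *ordinary* equation $E_x=(Px,\delta x)$ for each cell $x$ of $\mathcal C^0$, and one more equation $E_*=(\nu_{(D,0)},0)$. The identities above give $\partial E=0$ for every equation, and clearly $\partial v\ne0$ for every variable.

Let $b^*$ be $1$ at $E_*$ and $0$ elsewhere. Put $A_n=A(0)$ and $B_n=A(b^*)$, padded to have exactly $Z=2^{9q^3}$ colours.

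Let us check the sizes. For nonempty $\bar g$ we have $|V_{\bar g}|\le q^{\binom{d+3}{3}}=2^{O(nk^{12})}$. Since $q^3=k^{15}$, there are $2^{o(q^3)}$ colours before padding.

A variable from $\mathcal C^0$ has $|I(v)|\le2q^2$, and one from $\mathcal C^1$ has $|I(v)|\le6q$. An ordinary equation has at most 3 variables of the first kind and $2q$ of the second, so $|I(E_x)|\le18q^2$. The equation $E_*$ has $q$ variables, and $|I(E_*)|\le q^3$. So every class has at most $2^{q^3+q}$ elements, and
$$Z\le N_n\le2Z.$$
We fix the field, the basis and the order of the colours lexicographically. Then an ordered copy of $A_n$ can be computed in time polynomial in $Z$, by linear algebra and without listing $V$.

Define $x_p\in\mathcal C^0$ recursively by $x_p=\nu_p+\sum_{p'\text{ child of }p}x_{p'}$. For $y\in\mathcal C^0$ write $b(y)=\sum_{x\in y}b_{E_x}$.

**3.4 Claim.** *$A(b)\cong A_n$ if and only if $b_{E_*}=b(x_{(D,0)})$. In particular $B_n\notin K$.*

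*Proof.* By induction $Px_p=\nu_p$ and $\delta x_p=0$. So $E_*$ is the sum of the $E_x$ for $x\in x_{(D,0)}$. The ordinary equations are linearly independent, because $P$ is unitriangular. Now apply 2.3(3), noting that the number of colours determines $n$. $\square$

Given an input $M$, both algorithms below begin by checking that $\preceq$ is a total preorder whose number of classes is $Z$ for some $n\ge n_0$. They match its classes, in order, with the colours of $A_n$, and they construct an ordered copy of $A_n$. Note that $Z\le|M|$.

For closed $C$, let $\mathrm{Iso}(C)$ be the set of isomorphisms from $A_n|C$ onto $M|C$. We compute it along the enumeration of 2.3(2), keeping the set of *all* partial isomorphisms on the current initial segment. If one of them has more extensions than 2.3(2) allows, then $M\not\cong A_n$ and we reject. At the end we keep the surjective maps.

Suppose $A_n|C$ has at most $9q^3$ branching elements. Then on every input this procedure holds at most $Z$ maps at each stage, so it uses polynomial time and space. It makes no choices. It also needs no counting, since it compares numbers of extensions only with 1 and 2. By the estimates above, it applies to the closure of any three colours.

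**3.5 Claim.** *Assume $\mathrm{Iso}(C)\ne\emptyset$ whenever $C$ is the closure of at most three colours. Then $M\cong A(b)$ for some $b$, and such a $b$ can be found in polynomial time from an ordered encoding of $M$. Consequently $K\in\mathrm{PTIME}$.*

*Proof.* Fix bijections from the $U$- and $W$-classes of $A_n$ onto those of $M$. Call a member of $\mathrm{Iso}(C)$ *normal* if it agrees with them. Any member becomes normal after composition with a suitable $\pi(\alpha,\beta,0)$.

Choose normal maps $j_v\in\mathrm{Iso}(\mathrm{cl}(v))$ and $j_E\in\mathrm{Iso}(\mathrm{cl}(E))$. By 2.3(3), for each $E$ there is $\zeta^E$ such that $j_E\circ\pi(0,0,\zeta^E)$ agrees with $j_v$ for every $v\in E$. Put $b_E=\sum_{v\in E}\zeta^E_v$.

These maps, together with the unique map on the padding, combine into a bijection $A(b)\to M$ which is an isomorphism on the closure of each colour. Consider a pair or triple whose colours do not lie in one such closure. No tuple with these colours is in $R_2$ or $R_3$ in $A(b)$ or in $A_n$. By the assumption, the same holds in $M$. So the bijection is an isomorphism.

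To decide $K$, test the assumption, find $b$, and solve the system of 2.3(3) by Gaussian elimination. $\square$

**3.6 Claim.** *$K\in\mathrm{CPS}$.*

*Proof.* The program numbers the colours by ordinals. It keeps its copy of $A_n$, and does its bookkeeping, in pure sets, where it can simulate a Turing machine. It first tests the assumption of 3.5 and rejects if this fails.

For a node $p=(i,t)$, let $C_p$ be the closure of the equations $E_x$ for $x\in\nu_p$, together with the variables in $\nu_{p'}$ for the children $p'$ of $p$. It contains at most $q^2+3q$ variables, among them those in $\nu_p$. Its flips of weight $q$ have the form $[i',\bar g,t'|\bar g]$, where $(i',t')$ is $p$ or a child of $p$. Its flips of weight 1 have the form $[i,\bar g,t|\bar g]$. So it has at most $4q^3$ switches and at most $9q^3$ branching elements, and $\mathrm{Iso}(C_p)$ can be computed as above.

Define recursively
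$$H_p=\{j\in\mathrm{Iso}(C_p):\text{ for each child }p',\text{ some }j'\in H_{p'}\text{ agrees with }j\text{ on }\mathrm{cl}(\nu_{p'})\}.$$
The program computes $H_{(D,0)}$ depth first, erasing each set once it has been used. It accepts if and only if some member of $H_{(D,0)}$ agrees on $\mathrm{cl}(\nu_{(D,0)})$ with some member of $\mathrm{Iso}(\mathrm{cl}(E_*))$.

The stack has depth $D+1\le Z$. Each level holds one node and at most three sets of at most $Z$ maps. A map is a set of at most $2Z$ pairs, each consisting of an ordinal and an atom. So the program halts on every input and uses polynomial space.

If $M\cong A_n$, the restrictions of one isomorphism pass all tests. Conversely, suppose the program accepts. By 3.5 we may take $M=A(b)$. By 2.3(3), each $j\in H_p$ is a restriction of some $\pi(\alpha,\beta,\zeta)$, where $\zeta$ solves the equations in $C_p$ with right-hand side $b$. Summing these equations gives
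$$\sum_{v\in\nu_p}\zeta_v=b(\nu_p)+\sum_{p'\text{ child of }p}\ \sum_{v\in\nu_{p'}}\zeta_v .$$
Maps that agree on $Y_v$ have the same $\zeta_v$. So by induction $\sum_{v\in\nu_p}\zeta_v=b(x_p)$. The final test now gives $b_{E_*}=b(x_{(D,0)})$, and $M\cong A_n$ by 3.4. $\square$

## §4 The example needs superpolynomial time

The program of 3.6 visits the leaf $(0,t)$ for every $t\in V$. We shall show that, in a sense expressed by supports, every program that distinguishes $A_n$ from $B_n$ must do so.

**4.1 Definition.** 1) A *$j$-cochain* is a function $f:\mathbb F_q^{\,j+1}\to\mathbb F_2$. Its norm $\|f\|$ is the fraction of tuples at which it is nonzero. As usual, $(\delta f)(\bar g)$ is the sum of the values of $f$ over all ways of deleting one entry of $\bar g$.

2) For $y\in\mathcal C^j$, let $\|y\|$ be the number of cells in $y$ divided by $q^{j+1}$. This may exceed 1. For a node $p=(i,t)$, let $y^p$ be the $j$-cochain whose value at $\bar g$ is the coefficient of $[i,\bar g,t|\bar g]$ in $y$. Note that $\|y^p\|\le\|y\|$.

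**4.2 Fact.** *1) For a $j$-cochain $f$ with $j\ge1$ there is a $(j-1)$-cochain $e$ with $\|f+\delta e\|\le\|\delta f\|$. For a 0-cochain $f$ there is a constant $c$ with $\|f+c\|\le\|\delta f\|$.*

*2) For $y\in\mathcal C^j$ with $j\le2$, and every node $p$, we have $\|(\delta y)^p+\delta(y^p)\|\le4\|y\|/k$.*

*Proof.* 1) Put $f_g=f(g,\cdot)$. Then $(\delta f)(g,\cdot)=f+\delta f_g$, where for $j=0$ we read $\delta f_g$ as the constant $f(g)$. Average over $g$.

2) By the triangle inequality we may assume that $y$ is a single cell $[i,\bar g,s]$. We may also assume $p=(i,t)$, since at other levels both terms vanish. If $s=t|\bar g$, the two terms are equal. Otherwise $y^p=0$, and by 3.2 applied to $s-t|\bar g$, the cochain $(\delta y)^p$ is nonzero at no more than $(j+2)q/k$ tuples. $\square$

**4.3 Definition.** Let $\varepsilon=1/400$, and fix $t_0\in V$.

1) For $S\subseteq T$ and $t\in V$, let $\rho_t(S)$ be the fraction of $\bar g\in\mathbb F_q^3$ with $[0,\bar g,t|\bar g]\in S$. Call $S$ *thin* if
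$$\mu(S)\le\varepsilon kq^3/4\qquad\text{and}\qquad\rho_{t_0}(S)\le\varepsilon.$$

2) Let $o=(0,t_0)$, and let
$$\Lambda=\{(i,t):0\le i\le D,\ t\in t_0+\mathrm{span}_{\mathbb F_2}(w_1,\dots,w_i)\}.$$
A node $(i,t)\in\Lambda$ with $i<D$ has two *parents*, $(i+1,t)$ and $(i+1,t+w_{i+1})$, both in $\Lambda$. Every node of $\Lambda$ other than $o$ has exactly one child in $\Lambda$. Also $(D,0)\in\Lambda$.

3) A *family* is a sequence $f=(f^p)_{p\in\Lambda}$ of $j$-cochains. Put $\|f\|=\max_p\|f^p\|$. Let $\delta$ act componentwise, and let
$$(Qf)^p=f^p+\sum_{p'\text{ parent of }p}f^{p'}.$$
For $y\in\mathcal C^j$ put $y^\Lambda=(y^p)_{p\in\Lambda}$. From the definitions,
$$Q\delta=\delta Q,\qquad\|Qf\|\le3\|f\|,\qquad(Py)^\Lambda=Q(y^\Lambda),\qquad\sum_{p\in\Lambda}(Qf)^p=f^o.$$
The last identity holds because each $f^p$ with $p\ne o$ occurs twice in the sum.

4) Let $u=(u_1,u_2)\in\Phi\subseteq\mathcal C^1\oplus\mathcal C^2$. An *$\eta$-filling* of $u$ is a pair $(f_0,f_1)$, consisting of a family of 0-cochains and a family of 1-cochains, such that
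$$\|f_1^o\|\le\eta,\qquad\|\delta f_1+u_2^\Lambda\|\le\eta,\qquad\|\delta f_0+Qf_1+u_1^\Lambda\|\le\eta.$$

The sum of an $\eta$-filling of $u$ and an $\eta'$-filling of $u'$ is an $(\eta+\eta')$-filling of $u+u'$. All errors are measured node by node, so the size of $\Lambda$ will not enter the estimates.

**4.4 Claim.** *If $S$ is thin, every $u\in\Phi_S$ has a $4\varepsilon$-filling.*

*Proof.* Since $u\in\Phi$, we have $\delta u_2=0$ and $\delta u_1=Pu_2$. By the choice of weights, $\|u_1\|+\|u_2\|\le\mu(S)/q^3\le\varepsilon k/4$. So 4.2(2) gives
$$\|\delta(u_2^\Lambda)\|\le\varepsilon,\qquad\|\delta(u_1^\Lambda)+Q(u_2^\Lambda)\|\le\varepsilon.$$
For $p\ne o$ use 4.2(1) to choose $f_1^p$ with $\|\delta f_1^p+u_2^p\|\le\varepsilon$. At $o$ the choice $f_1^o=0$ satisfies the same inequality, because $\|u_2^o\|\le\rho_{t_0}(S)$. Now
$$\delta(Qf_1+u_1^\Lambda)=Q(\delta f_1+u_2^\Lambda)+\big(Q(u_2^\Lambda)+\delta(u_1^\Lambda)\big)$$
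has norm at most $4\varepsilon$. Another use of 4.2(1) gives $f_0$. $\square$

**4.5 Definition.** Let $f=(f_0,f_1)$ be an $\eta$-filling of $0$, with $\eta\le1/16$. Choose a family $e$ of 0-cochains with
$$e^o=0,\qquad\|\delta e+f_1\|\le\eta.$$
This is possible by 4.2(1) away from $o$, and by $\|f_1^o\|\le\eta$ at $o$. Then $\|\delta(f_0+Qe)\|\le4\eta$. So there is a unique family $c$ of constants with $\|f_0+Qe+c\|\le4\eta\le 1/4$. The *degree* of $f$ is
$$\deg f=\sum_{p\in\Lambda}c^p\in\mathbb F_2.$$

**4.6 Claim.** *1) The degree does not depend on $\eta$ or $e$.*

*2) If $f$ is an $\eta$-filling of $0$, $f'$ is an $\eta'$-filling of $0$, and $\eta+\eta'\le1/16$, then $\deg(f+f')=\deg f+\deg f'$.*

*Proof.* 1) Let $e,c$ and $e',c'$ be two choices. Then $\|\delta(e+e')\|\le1/8$. So there is a family $c''$ of constants, vanishing at $o$, with $\|e+e'+c''\|\le1/8$. It follows that
$$\|c+c'+Qc''\|\le\tfrac14+\tfrac14+\tfrac38<1.$$
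A family of constants of norm less than 1 is zero. Hence $\sum_p(c+c')^p=\sum_p(Qc'')^p=0$.

2) If $e,c$ serve for $f$ and $e',c'$ serve for $f'$, then $e+e'$ and $c+c'$ serve for $f+f'$. $\square$

**4.7 Claim.** *Let $X$ be as in 2.5, and assume that every $r$-small set is thin. Then $X$ has an $r$-twist towards $b^*$.*

*Proof.* For each $u\in\Phi$ that is thin as a set of flips, fix a $4\varepsilon$-filling $F(u)$, with $F(0)=0$. For $S$ thin and $u,u'\in\Phi_S$ put
$$\Delta(u,u')=\deg\big(F(u)+F(u')+F(u+u')\big).$$
The argument is a $12\varepsilon$-filling of $0$, and it does not depend on $S$. The function $\Delta$ is symmetric, and $\Delta(u,0)=\Delta(u,u)=0$. Since $24\varepsilon\le1/16$, 4.6(2) gives
$$\Delta(u,u')+\Delta(u+u',u'')=\deg\big(F(u)+F(u')+F(u'')+F(u+u'+u'')\big),$$
which is symmetric in $u,u',u''\in\Phi_S$. Therefore
$$(u,\xi)+(u',\xi')=(u+u',\ \xi+\xi'+\Delta(u,u'))$$
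makes $\Phi_S\times\mathbb F_2$ an abelian group of exponent 2, that is, a vector space over $\mathbb F_2$.

Let $\mathrm{Fr}(S)$ be the set of $\varphi:\Phi_S\to\mathbb F_2$ such that
$$\varphi(u)+\varphi(u')+\varphi(u+u')=\Delta(u,u')\qquad(u,u'\in\Phi_S).$$

*Clause (A).* Our vector space has a linear functional with value 1 at $(0,1)$. Such a functional has the form $(u,\xi)\mapsto\xi+\varphi(u)$ with $\varphi\in\mathrm{Fr}(S)$. So $\mathrm{Fr}(S)$ is nonempty, and by its defining equation it is a coset of the linear functionals.

*Clause (B).* This holds because $\Delta$ does not depend on $S$.

*Clause (C).* Let $y=(y_0,y_1)$ be a subset of an equation $E$. Then $\|y_0\|\le1$ and $\|y_1\|\le2/q$. By 4.2(2), for large $n$ the pair $y^\Lambda=(y_0^\Lambda,y_1^\Lambda)$ is an $\varepsilon$-filling of $\partial y$. Also $\partial y\in\Phi_{\sigma(E)}$, and $\sigma(E)$ is 1-small, hence thin. So we may put
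$$\kappa(y)=\deg\big(y^\Lambda+F(\partial y)\big).$$
This does not depend on $E$. Let $\kappa_v=\kappa(v)$ if $v$ occurs in an equation, and $\kappa_v=0$ otherwise.

For $y,y'\subseteq E$, we apply 4.6(2) to three $5\varepsilon$-fillings of $0$ and get
$$\kappa(y)+\kappa(y')+\kappa(y+y')=\Delta(\partial y,\partial y').$$
So for $\varphi\in\mathrm{Fr}(\sigma(E))$, the map $y\mapsto\varphi(\partial y)+\kappa(y)$ is linear on the subsets of $E$. As $\partial E=0$ and $\varphi(0)=0$, it follows that
$$\sum_{v\in E}(\varphi(\partial v)+\kappa_v)=\kappa(E)=\deg(E^\Lambda).$$

Write $E^\Lambda=(f_0,f_1)$. Since $\|f_1\|\le2/q$, we may compute the degree with $e=0$. It is then the parity of the number of $p\in\Lambda$ for which $f_0^p$ is close to the constant 1.

If $E$ is ordinary, then $\|f_0\|\le3/q$, so the degree is 0. If $E=E_*$, then $f_0^{(i,t)}=0$ for $i<D$, while $f_0^{(D,t)}(g)=1$ exactly when $t|g=0$. This is the constant 1 for $t=0$, and by 3.2 it has norm at most $1/k$ for $t\ne0$. So the degree is 1. In both cases it equals $b^*_E$. $\square$

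It remains to find $t_0$. This is the only step in which the *number* of objects in the run is used for more than bounding their orbits.

**4.8 Claim.** *Let $\theta=\varepsilon/r$ and $L=\theta^2k^{16}/25$. Assume that $X$ is as in 2.5, is invariant under $\mathrm{Aut}(A_n)$, and has at most $2^L$ members. Then for some $t_0\in V$ every $r$-small set is thin.*

*Proof.* Let $x\in X$. By 2.4,
$$|S(x)|\le\mu(S(x))\le4L<\theta^2kq^3/6.$$
Call $t\in V$ *bad for $x$* if $\rho_t(S(x))>\theta$. We count the bad $t$ as in the Johnson bound for codes. If $t\ne t'$, three applications of 3.2 show that $t|\bar g=t'|\bar g$ for at most a fraction $3/k$ of the triples $\bar g$. If $m=\lceil\theta k/3\rceil$ distinct elements were bad for $x$, inclusion and exclusion would give
$$\frac{|S(x)|}{q^3}\ge m\theta-\binom m2\frac3k\ge\frac{m\theta}2\ge\frac{\theta^2k}6,$$
a contradiction.

So at most $k2^L$ elements of $V$ are bad for some member of $X$. This is less than $2^D=|V|$, so we can choose $t_0$ bad for none. Every $r$-small $S$ then has $\rho_{t_0}(S)\le r\theta=\varepsilon$ and $\mu(S)\le r\theta^2kq^3/6\le\varepsilon kq^3/4$. $\square$

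**4.9 Proof of the Main Theorem.** Clause (a) is 3.4 and 3.5, and clause (b) is 3.6.

For (c), take $c$ from 1.4 and $r$ from 2.8, and let $X$ be as in 2.8(a) for the run on $A_n$. Then $X$ is invariant, and $|X|\le(\text{time}\cdot\text{space})^c$. Since $\log N_n\le9k^{15}+1$, we have $(\log N_n)^{16/15}=O(k^{16})$. So if $\gamma$ is small enough in terms of $c$ and $r$, then $|X|\le2^L$ with $L$ as in 4.8. By 4.8 and 4.7, $X$ has an $r$-twist towards $b^*$. By 2.8, $\Pi$ halts on $B_n$ with the same output.

Every polynomial in $N_n$ is eventually below the bound in (c). Hence $K\notin\mathrm{CPT{+}C}$, while $K\in\mathrm{CPS}$. $\square$

## §5 Closing comments

With heavier flips, polynomial space no longer suffices to visit even one leaf. This answers the second question of [FS]. The support bound of [OAI] uses only the sizes of orbits, so we expect that the next statement, unlike 1.2, can also be derived from the structures used there.

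**5.1 Claim.** *Some class in $\mathrm{PTIME}$ is not in $\mathrm{CPS{+}C}$. In particular, $\mathrm{CPS{+}C}$ does not capture $\mathrm{PSPACE}$.*

*Proof.* Give every flip weight $q$ in 3.3, and call the resulting structures $A'_n$ and $B'_n$. Each equation now has at most $7q^3$ switches. So the size is still between $Z$ and $2Z$, and the closure of three colours has at most $45q^3$ branching elements. The proof of 3.5, now holding at most $Z^5$ maps, shows that the class $K'$ of copies of the $A'_n$ is in PTIME. As in 3.4, $B'_n\notin K'$.

Suppose a program with counting decides $K'$ in polynomial space. Let $r$ and $X$ be as in 2.8 for its run on $A'_n$. Each $x\in X$ lies in an invariant set $X_\Sigma$ of size $2^{O(q^3)}$. By 2.4, $q|S(x)|=O(q^3)$, so every $r$-small $S$ has $O(q^2)$ members.

Keep the original weights $\mu$ in the definition of "thin". Then $\mu(S)=O(q^3)$ and $\rho_{t_0}(S)=O(1/q)$ for any $t_0$, so $S$ is thin for large $n$. The proof of 4.7 uses the weights only through that definition, so it gives an $r$-twist towards $b^*$. By 2.8 the program accepts $B'_n$, a contradiction. $\square$

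**5.2 Discussion.** 1) Clause 1.2(c) remains true if programs may consult an arbitrary predicate on pure sets, even an undecidable one. The maps $x\mapsto\varphi*x$ fix pure sets and send other objects to objects that are not pure, so $(*)_1$ in 2.8 is unaffected. In particular, $K$ stays outside CPT+C with an oracle for PSPACE on ordered data. This explains why the theorem has no bearing on PTIME versus PSPACE.

2) The gap in our example is quasipolynomial. The program of 3.6 runs in time $2^D N_n^{O(1)}$, which is $2^{O((\log N_n)^{16/15}\log\log N_n)}$ on $A_n$. So for these structures the exponent in 1.2(c) is optimal up to a factor $O(\log\log N_n)$. We do not know whether a larger gap can be proved without complexity assumptions, or whether the separation holds on structures with bounded colour classes.
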